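\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The mod 2 cohomology of $EV$]{Descent, Koszul homology and the mod 2 cohomology of the symmetric space $EV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57T15, 53C35, 55T99, 13D02}
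\keywords{exceptional symmetric space, torsion, Hopf algebroid, Koszul complex, maximal involution}

\begin{abstract}
We determine the mod $2$ Betti numbers of the exceptional compact symmetric space $EV=E_7/(SU(8)/\{\pm1\})$. Their sum is $296$, while the sum of the rational Betti numbers is $72$. The proof combines descent along a bundle of real projective spaces, which leads to an explicit Koszul complex, with a computation on the fixed points of the geodesic symmetry. As applications, we describe the cup product below the middle dimension up to filtration, we find the number of cyclic summands of each integral cohomology group, and we show that the geodesic symmetry is a maximal involution.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Computing the cohomology of compact symmetric spaces $G/K$ is one of the oldest problems in the topology of Lie groups. With rational coefficients it is a matter of invariant theory (see \cite{Pi17} for the twelve exceptional spaces). Torsion is much harder, and since the work of Borel \cite{Bo53} it has been treated one space at a time. Among the exceptional spaces, $G_2/SO(4)$ and the Cayley plane are classical. The space $EIV$ was treated by Araki \cite{Ar61}, $EIII$ and $EVII$ by Toda and Watanabe \cite{TW74,Wa75}, and $FI$, $EI$, $EII$ by Ishitoya and Toda \cite{IT77,Is77a,Is77b}. The mod $2$ cohomology of $EVI$ was found by Nakagawa \cite{Na01}. These papers cover all quotients of $G_2$, $F_4$, $E_6$ and $E_7$ on Cartan's list with one exception, the $70$-dimensional space
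\[
EV=E_7/(SU(8)/\{\pm1\}).
\]
It has no odd torsion. As far as we know, its mod $2$ Betti numbers have not been determined.

The difficulty is that $2$ is a torsion prime for both $G$ and $K$. Neither classifying space has polynomial cohomology, so Borel's presentation does not apply. For a quaternion-K\"ahler space such as $EVI$ one can use the Gysin sequence of the twistor fibration, whose total space is a flag manifold. For $EV$ the fibre of the analogous fibration is $\CC P^7$, and its cohomology does not extend to the total space.

In this paper we recover the base from the total space by descent. We use the bundle
\[
\R P^{15}\longrightarrow Y=E_7/SU(7)\longrightarrow X=EV.
\]
The cohomology rings of $Y$ and of $Y\times_XY$ form a Hopf algebroid. Its two units turn out to coincide, and Steenrod squares then determine the first two differentials in the descent spectral sequence. This reduces the problem to the Koszul homology of six polynomials in four variables, and gives an upper bound for each Betti number. Smith theory, applied to the geodesic symmetry, gives a lower bound for their sum. Together with the parity of the Euler characteristic, the two bounds leave only one possibility.

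Our main result (Theorem~\ref{thm:main}) gives all the mod $2$ Betti numbers of $EV$. In particular,
\[
\dim H^*(EV;\F)=296.
\]
Below the middle dimension it also identifies the associated graded ring, for a natural filtration, with the homology of an explicit differential algebra. It follows that the torsion in $H^*(EV;\Z)$ is a sum of $112$ cyclic groups, whose degrees we determine (Corollary~\ref{cor:int}), and that the geodesic symmetry is maximal in the sense of Smith theory (Corollary~\ref{cor:max}).

We do not solve the multiplicative extension problems, and we do not decide which of the orders $2$, $4$, $8$ each cyclic summand has. A version of the spectral sequence with integer coefficients might answer the second question.

\vspace{3mm}

\paragraph{\it Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and states the results on $E_7$ that we quote. In Section~\ref{sec:Y} we compute the cohomology of $Y$ (Proposition~\ref{prop:Y}). In Section~\ref{sec:descent} we describe the Hopf algebroid and the differentials $d_2$ and $d_3$ (Proposition~\ref{prop:E3}). This is the main topological step. Section~\ref{sec:koszul} is purely algebraic and gives the upper bound (Proposition~\ref{prop:upper}). The lower bound is proved in Section~\ref{sec:fixed} (Proposition~\ref{prop:lower}). In the last section we compare them.


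\section{Preliminaries}\label{sec:prelim}

We work with three homogeneous spaces of $E_7$: the symmetric space $X$, a flag manifold $F$ over $X$, and a circle bundle $Y$ over $F$. They are introduced in~\ref{sub:spaces}. The two computations that we take from the literature are recalled in~\ref{sub:input}.

Cohomology has coefficients in $\F$ unless other coefficients are shown. For a graded vector space $N$ we write $N(t)=\sum_n\dim N^n\,t^n$. Inequalities between series are coefficientwise.

\subsection{The spaces}\label{sub:spaces}
Let $G$ be the compact simply connected group of type $E_7$ and let $K=SU(8)/\{\pm1\}\subset G$. The complexified Lie algebra of $G$ is $\mathfrak{sl}_8\oplus\Lambda^4\CC^8$ as a representation of $K$. Consider the subgroups
\[
L=SU(7)\ \subset\ M=S(U(7)\times U(1))/\{\pm1\}\ \subset\ K
\]
and put
\[
Y=G/L,\qquad F=G/M,\qquad X=G/K.
\]
The fibres of $Y\to X$ and of $F\to X$ are $\R P^{15}$ and $\CC P^7$. The Weyl group $W$ of $G$ has order $2903040$. So $F$ has Euler characteristic $|W|/7!=576$, and $X$ has Euler characteristic $|W|/8!=72$.

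Let $T\subset K$ be the diagonal torus and let $\ep_1,\dots,\ep_8$, with $\sum\ep_i=0$, be the standard weights of $SU(8)$. The sums $\ep_i+\ep_j$ are weights of $T$. Put $h=2\ep_8$. It is a character of $M$ with kernel $L$. Hence $Y\to F$ is a circle bundle with Euler class $h$.

Let $E$ be the tensor product of $\CC^8$ with its last coordinate line. It is a representation of $M$ with weights $\ep_i+\ep_8$, and we put $c_i=c_i(E)$. Note that $c_1=4h$ vanishes mod $2$. The representation $E$ is the sum of the character $h$ and of a representation $M\to U(7)$, which is a $3$-fold covering and has first Chern class $3h$. Therefore
\[
R:=H^*(BM)=\F[h,c_2,\dots,c_7],
\]
and $BT\to BM$, $G/T\to F$ are flag bundles of vector bundles of rank $7$. In particular, $H^*(F;\Z)$ embeds in $H^*(G/T;\Z)$, so it is torsion free and lies in even degrees.

The restriction of $E$ to $L$ is $\CC^8$. We denote the associated bundle on $Y$ by $V$.

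\subsection{The group $E_7$ and its flag manifold}\label{sub:input}
By Araki \cite{Ar61},
\begin{equation}\label{eq:araki}
H^*(G)=\F[x_3,x_5,x_9]/(x_3^4,x_5^4,x_9^4)\otimes\Lambda(x_{15},x_{17},x_{23},x_{27}),
\end{equation}
where $\deg x_i=i$, $\Sq^2x_3=x_5$ and $\Sq^4x_5=x_9$.

Put $S=H^*(BT)$. For $E_7$ at the prime $2$, the results of Kac \cite{Ka85} read as follows.
\begin{itemize}
\item[(K1)] The kernel of the characteristic map $S\to H^*(G/T)$ is generated by a regular sequence of forms of polynomial degrees $2,3,5,8,9,12,14$.
\item[(K2)] The quotient of $H^*(G/T)$ by the ideal generated by $S^{>0}$ is an exterior algebra on classes of degrees $6,10,18$. It injects into $H^*(G)$.
\end{itemize}

\subsection{Wu's formula}
We need the following cases of Wu's formula for the mod $2$ Chern classes of a bundle with $c_1=0$:
\begin{equation}\label{eq:wu}
\Sq^{2m-2}c_m=\sum_{i<m}c_ic_{2m-1-i},\quad \Sq^2c_m=(m-1)c_{m+1},\quad \Sq^4c_4=c_6+c_2c_4.
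\end{equation}


\section{The cohomology of $E_7/SU(7)$}\label{sec:Y}

Since $2$ is not a torsion prime for $M$, the results of Kac pass from $G/T$ to $F$. We need only four of the seven relations explicitly, and they come from the Killing form. The Gysin sequence then gives $H^*(Y)$. At the end of the section we show that its lowest class does not descend to $X$. This will produce the differential $d_3$.

\subsection{The characteristic ideal}
Let $J$ be the kernel of $R\to H^*(F)$.

\begin{lem}\label{lem:J}
The ideal $J$ is generated by a regular sequence
\[
c_2+h^2,\quad c_3,\quad c_5,\quad h^2c_7,\quad f_8,\quad f_{12},\quad f_{14},
\]
with $\deg f_i=2i$. Modulo $(h,c_2,c_3,c_5)$, the last three elements generate the ideal $(c_4^2,c_6^2,c_7^2)$. The $R/J$-module $H^*(F)$ is free of rank $8$.
\end{lem}

\begin{proof}
The ring $S$ is free over $R$, and $H^*(G/T)=S\otimes_RH^*(F)$. So the ideal in (K1) is $S\otimes_RJ$, and its minimal generators have the same degrees as those of $J$. Thus $J$ is generated by a regular sequence $f_2,f_3,f_5,f_8,f_9,f_{12},f_{14}$, and
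\[
\dim R/J=2\cdot3\cdot5\cdot8\cdot9\cdot12\cdot14/7!=72.
\]
By (K2) the $R$-module $H^*(F)$ has $8$ generators. Its dimension is $576=8\cdot72$, so it is free over $R/J$.

Let $\sigma_k$ be the $k$th elementary symmetric function of the $\ep_i$. The form $\sigma_2$ is proportional to the Killing form, so it vanishes in $H^*(G/T;\Q)$. Hence in $H^*(F;\Z)$ we have
\begin{equation}\label{eq:c2c3}
c_2=\sigma_2+28\ep_8^2=7h^2,\qquad c_3=\sigma_3+6\sigma_2\ep_8+56\ep_8^3=\sigma_3+7h^3.
\end{equation}
In particular $c_2+h^2\in J$. Applying $\Sq^2$, $\Sq^4$, $\Sq^8$ in turn and using \eqref{eq:wu}, we find that $c_3$, $c_5$ and $c_2c_7$ lie in $J$. So we may take $f_2=c_2+h^2$, $f_3=c_3$, $f_5=c_5$, and we have $h^2c_7\in J$.

Now reduce modulo $(h,c_2,c_3,c_5)$. The ring $\F[c_4,c_6,c_7]$ is zero in degree $18$, so $f_9$ reduces to zero. Therefore $f_8,f_{12},f_{14}$ generate an ideal of finite codimension in this ring. By degrees it must be $(c_4^2,c_6^2,c_7^2)$, and $f_8$ reduces to $c_4^2$. It follows that $h^2c_7\notin(f_2,f_3,f_5,f_8)$, so we may take $f_9=h^2c_7$.
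\end{proof}

\subsection{The Gysin sequence}
Let $C=H^*(F)/(h)$. By the lemma and (K2), the space $C^6$ has dimension one. Let $e_6$ be its generator and put
\[
e_8=c_4,\quad e_{12}=c_6,\quad e_{14}=c_7,\qquad e_{10}=\Sq^4e_6,\quad e_{18}=\Sq^8e_{10}.
\]

\begin{prop}\label{prop:Y}
The even part of $H^*(Y)$ is $C$. The odd part is a free $C$-module on one class $e_{17}$ of degree $17$. The square-free monomials in $e_6,e_8,e_{10},e_{12},e_{14},e_{18}$ form a basis of $C$, and $e_8^2=e_{12}^2=e_{14}^2=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:J}, the ring $C$ is free over $\Lambda(e_8,e_{12},e_{14})$, and $C/(e_8,e_{12},e_{14})$ is the algebra in (K2). So $e_6$ restricts to $x_3^2\in H^6(G)$. By \eqref{eq:araki}, the classes $e_{10}$ and $e_{18}$ restrict to $x_5^2$ and $x_9^2$. The eight square-free monomials in $e_6,e_{10},e_{18}$ are therefore independent in the algebra (K2). This gives the basis of $C$.

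By the Gysin sequence, the even part of $H^*(Y)$ is $C$, and the odd part is the annihilator of $h$ in $H^*(F)$, shifted by one. Let $D$ be the quotient of $R$ by the six generators of $J$ other than $h^2c_7$. Then $h^2c_7$, and hence $h$ and $hc_7$, are regular elements of $D$. So the annihilator of $h$ in $R/J=D/(h^2c_7)$ is free over $D/(h)$ on the class $hc_7$, of degree $16$. It remains to recall that $H^*(F)$ is free over $R/J$.
\end{proof}

\begin{lem}\label{lem:e6}
The class $e_6$ is not in the image of $H^*(X)\to H^*(Y)$.
\end{lem}

\begin{proof}
Let $\partial$ be the divided difference operator of the root $\alpha=\ep_8-\ep_7$ of $K$. It is given by integration along the fibres of an $S^2$-bundle through which $G/T\to X$ factors. So it acts on $H^*(G/T)$ and kills the image of $H^*(X)$.

By Lemma~\ref{lem:J} we have $c_3=2\gamma$ for some $\gamma\in H^6(F;\Z)$. Put $h'=2\ep_7=h-2\alpha$. Then \eqref{eq:c2c3} gives, over $\Z$,
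\[
\partial(h^3)=2(h^2+hh'+h'^2),\qquad \partial\gamma=7(h^2+hh'+h'^2).
\]
Modulo $2$ we get $\partial(h^3)=0$ and $\partial\gamma=h^2\ne0$. The space $H^6(F)$ has dimension two, and the kernel of $H^6(F)\to H^6(Y)$ is spanned by $h^3$. So $\partial$ is nonzero on every class of $H^6(F)$ that restricts to $e_6$.
\end{proof}


\section{The descent spectral sequence}\label{sec:descent}

The fibre powers $Y_s=Y\times_X\dots\times_XY$, with $s+1$ factors, form a simplicial space whose realization is homotopy equivalent to $X$. The filtration by skeleta gives a first quadrant spectral sequence of algebras \cite{Se68}
\[
E_1^{s,q}=H^q(Y_s)\ \Longrightarrow\ H^{s+q}(X),\qquad d_r\colon E_r^{s,q}\to E_r^{s+r,q-r+1}.
\]
Its edge map is the restriction to $Y$. Steenrod squares are stable operations, so they act on the spectral sequence and commute with all differentials. On $E_1^{s,*}$ they are the usual operations of $H^*(Y_s)$, and so they satisfy the Cartan formula (see \cite{Si06}). In this section we compute the spectral sequence up to the differential $d_3$.

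\subsection{The Hopf algebroid}
Let $p_0,p_1\colon Y_1\to Y$ be the projections. A point of $Y_1$ has the form $(gL,gkL)$ with $k\in K$. The two lifts of $k$ to $SU(8)$ define a double cover of $Y_1$, that is, a real line bundle $\lambda$. Put $\tau=w_1(\lambda)$. Since a lift of $k$ acts on $\CC^8$, we have $p_1^*V\simeq p_0^*V\otimes_\R\lambda$. Since lifts can be multiplied, we have $\tau_{02}=\tau_{01}+\tau_{12}$ on $Y_2$.

The map $p_0$ is the real projectivization of $V$, and $\lambda$ is its tautological bundle. We regard $H^*(Y_1)$ as an algebra over $H^*(Y)$ by means of $p_0^*$. The Chern polynomial of $V$ is $\phi(Z)=Z^8+e_8Z^4+e_{12}Z^2+e_{14}Z$, so
\[
H^*(Y_1)=H^*(Y)[\tau]/(\phi(\tau^2)).
\]

\begin{lem}\label{lem:units}
We have $p_1^*=p_0^*$.
\end{lem}

\begin{proof}
The polynomial $\phi$ is additive. So the Chern polynomial of $p_1^*V$ is $\phi(Z+\tau^2)=\phi(Z)$. This proves the claim for $e_8$, $e_{12}$ and $e_{14}$.

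Restriction to the diagonal shows that $p_1^*f\equiv f$ modulo $\tau$ for all $f$. Hence $p_1^*e_6=e_6+a\tau^6$ with $a\in\F$. Apply $\Sq^2$. Since $\Sq^2e_6$ is a multiple of $e_8$, we get $a\tau^8=0$, so $a=0$. The claim follows for $e_{10}$ and $e_{18}$, and hence for all of $C$.

Finally, $p_1^*e_{17}=e_{17}+\sum a_j\tau^j$, where $a_j\in C$ and $j\le11$ is odd. The operation $\Sq^1$ vanishes on $C$, and $\Sq^1e_{17}\in C$. Applying it gives $\sum a_j\tau^{j+1}=0$, so all $a_j$ vanish.
\end{proof}

Thus $H^*(Y_1)$ is a Hopf algebra over $H^*(Y)$ in which $\tau$ is primitive, and $E_1$ is its cobar complex. As a coalgebra it is obtained by extension of scalars from the span of $1,\tau,\dots,\tau^{15}$, which is dual to an exterior algebra on four generators. Therefore
\[
E_2=H^*(Y)[u,x,y,z],\qquad u=[\tau],\quad x=[\tau^2],\quad y=[\tau^4],\quad z=[\tau^8].
\]
The four generators have filtration $s=1$ and total degrees $2,3,5,9$. The only nonzero operations $\Sq^i$, $i>0$, on them are
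\begin{equation}\label{eq:sq}
\Sq^1u=x,\quad \Sq^2x=y,\quad \Sq^4y=z,\quad \Sq^8z=e_8z+e_{12}y+e_{14}x.
\end{equation}
Since $E_2^{s,q}=0$ for $q<s$, the class $u$ is a permanent cycle. By \eqref{eq:sq}, so are $x$, $y$ and $z$. We put $w=u^2$.

\subsection{The differentials}

\begin{lem}\label{lem:d3}
The differential $d_2$ vanishes on $C$, and $d=d_3$ satisfies
\begin{equation}\label{eq:d}
\begin{aligned}
de_6&=wx,& de_8&=wy+x^3,& de_{12}&=wz+xy^2,\\
de_{10}&=x^2y,& de_{14}&=x^2z+y^3,& de_{18}&=y^2z.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The group $E_2^{2,5}$ is spanned by $uy$. We have $\Sq^1(uy)=xy\neq0$ and $\Sq^1e_6=0$, so $d_2e_6=0$. By Lemma~\ref{lem:e6} the class $e_6$ supports a nonzero differential. The only remaining target is $E_3^{3,4}$, which is spanned by $wx$. Hence $d_3e_6=wx$.

It follows that $d_3\Sq^2e_6=wy+x^3$. This class is nonzero in $E_3^{3,6}$, because $E_2^{1,7}$ is spanned by the $d_2$-cycle $e_6u$. So $\Sq^2e_6\neq0$, that is, $\Sq^2e_6=e_8$. By \eqref{eq:wu} we have $e_{12}=\Sq^4e_8$ and $e_{14}=\Sq^2e_{12}$. Thus all six generators of $C$ are obtained from $e_6$ by Steenrod squares. They are therefore $d_2$-cycles, and \eqref{eq:d} follows by applying the same squares to $wx$.
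\end{proof}

\begin{lem}\label{lem:d2}
We have $d_2e_{17}=r$, where
\begin{equation}\label{eq:r}
r=z^2+e_8y^2+e_{12}x^2+e_{14}w.
\end{equation}
\end{lem}

\begin{proof}
Put $r'=d_2e_{17}\in E_2^{2,16}$. By degrees,
\[
r'=a_1z^2+a_2e_8y^2+a_3e_{12}x^2+a_4e_6xz+a_5e_{10}xy+fu^2,
\]
with $a_i\in\F$ and $f\in C^{14}$.

To find $f$ we compare with the descent spectral sequence of the circle bundle $Y\to F$. Here $H^*(Y\times_FY)=H^*(Y)[\tau]/(\tau^2)$. So its second page is $H^*(Y)[u]$, and the comparison map kills $x,y,z$. The classes $u$ and $e_{14}$ detect $h$ and $c_7$ in $H^*(F)$. Since $h^2c_7=0$, the class $e_{14}u^2$ is a boundary. The only possible source is $E_2^{0,17}$, which is spanned by $e_{17}$. Hence $f=e_{14}$.

For even $i$ we have $\Sq^ie_{17}\in C^ie_{17}$, and so $\Sq^ir'\in C^ir'$. Thus
\[
\Sq^2r'=0,\qquad \Sq^4r'=0,\qquad \Sq^8r'\in\{0,e_8r'\}.
\]
We compute with \eqref{eq:wu} and \eqref{eq:sq}. In $\Sq^2r'$ the coefficients of $yz$, $y^2$ and $x^2$ are $a_4e_6$, $a_5e_{10}$ and $(a_3+1)e_{14}$. So $a_4=a_5=0$ and $a_3=1$. In $\Sq^4r'$ the coefficient of $y^2$ is then $(a_2+1)e_{12}$, so $a_2=1$. In $\Sq^8r'$ the coefficient of $z^2$ is then $e_8$. Hence $\Sq^8r'=e_8r'$ and $a_1=1$.
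\end{proof}

\begin{dfn}
Let $A=\F[w,x,y,z]$, with generators of degrees $4,3,5,9$. We denote by
\[
\KK=A\otimes\Lambda(e_6,e_8,e_{10},e_{12},e_{14},e_{18}),\qquad \deg e_i=i,
\]
the Koszul complex with the differential \eqref{eq:d}.
\end{dfn}

The element $r$ of \eqref{eq:r} is a cycle in $\KK$, because
\[
y^2(wy+x^3)+x^2(wz+xy^2)+w(x^2z+y^3)=0.
\]
It is monic in $z$, so it is not a zero divisor.

\begin{prop}\label{prop:E3}
There is an isomorphism of complexes
\[
(E_3,d_3)\simeq(\KK/r\KK)[u]/(u^2+w).
\]
It respects products of total degree at most $35$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:Y} and the two lemmas, $E_3=C[u,x,y,z]/(r)$. The square-free monomials identify $C$ with the exterior algebra on the six generators, as a module over $\Lambda(e_8,e_{12},e_{14})$. This identification commutes with multiplication by $r$. It respects the differentials by Lemma~\ref{lem:d3} and the Leibniz rule.

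For the last claim we need $e_6^2=e_{10}^2=0$ in $C$. Both squares are $d_3$-cycles. The space $C^{12}$ is spanned by $e_{12}$, and $C^{20}$ by $e_6e_{14}$ and $e_8e_{12}$. The images of these three monomials under \eqref{eq:d} are linearly independent. They have degree at most one in $z$, so they remain independent modulo $r$. Hence $d_3$ is injective on $C^{12}$ and on $C^{20}$.
\end{proof}


\section{The Koszul homology}\label{sec:koszul}

By Poincar\'e duality for $X$, we need the homology of $\KK/r\KK$ only in degrees at most $35$. Upper bounds will be enough. The six polynomials \eqref{eq:d} vanish exactly on the $z$-axis and the $w$-axis, and away from the origin the homology of $\KK$ is easy to describe. We control the origin with a few explicit cycles and the self-duality of the Koszul complex (see \cite[\S1.6]{BH93}).

\subsection{The two branches}
Let $\mathsf H=\bigoplus_i\mathsf H_i$ be the homology of $\KK$, where $i$ counts the exterior factors. Each $\mathsf H_i$ is graded by total degree. Consider the algebras
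\[
\LL'=\F[x,y,z]/(x^2,y^2)\otimes\Lambda(e_6,e_8,e_{10}),\qquad
\LL''=\F[w]\otimes\Lambda(e_{10},e_{14},e_{18}),
\]
with zero differential. Sending the missing generators to zero defines maps of differential algebras from $\KK$ to both of them. We obtain a map
\[
\pi\colon\mathsf H\longrightarrow\LL=\LL'\times\LL''.
\]
Let $T_i$ and $N_i$ be the kernel and the image of $\pi\colon\mathsf H_i\to\LL_i$.

\begin{lem}\label{lem:dual}
The kernel and the cokernel of $\pi$ are finite dimensional, and
\[
\mathsf H_i(t)=t^{51}\,T_{2-i}(t^{-1})-t^{50}\,N_{3-i}(t^{-1})
\]
as rational functions. In particular, $\mathsf H_i=0$ for $i>3$.
\end{lem}

\begin{proof}
After inverting $z$, the elements $de_{12},de_{14},de_{18}$ form a regular sequence which generates $(w,x^2,y^2)$. After inverting $w$, the elements $de_6,de_8,de_{12}$ form a regular sequence which generates $(x,y,z)$. So $\pi$ becomes an isomorphism after inverting either $z$ or $w$. Both $\mathsf H$ and $\LL$ are supported on the two axes, and the first claim follows.

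The module $\LL$ has no nonzero submodule of finite length. So $N_i$ is zero or Cohen--Macaulay of dimension one. Hence the only nonzero modules $\Ext^j_A(\mathsf H_i,A)$ are
\[
\Ext^3_A(\mathsf H_i,A)=\Ext^3_A(N_i,A),\qquad \Ext^4_A(\mathsf H_i,A)=\Ext^4_A(T_i,A).
\]
Raise the degree of each exterior generator by one, so that $d$ has degree zero. This multiplies $\mathsf H_i(t)$, $T_i(t)$ and $N_i(t)$ by $t^i$. The degrees of the six polynomials add up to $74$, so $\Hom_A(\KK_j,A)\simeq\KK_{6-j}(74)$. The spectral sequence for $\Hom_A(\KK,A)$ has two adjacent columns and gives exact sequences
\[
0\to\Ext^4_A(T_{2-i},A)\to\mathsf H_i(74)\to\Ext^3_A(N_{3-i},A)\to0.
\]
The degrees of the variables add up to $21$. So if $N$ is Cohen--Macaulay of codimension $j$, then $\Ext_A^j(N,A)$ has series $(-1)^jt^{-21}N(t^{-1})$, as one sees by dualizing a free resolution. Returning to the original grading gives the formula.
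\end{proof}

\subsection{The groups $\mathsf H_0$, $\mathsf H_1$ and $\mathsf H_2$}
Put $\theta(t)=t^6+t^9+t^{10}+t^{13}+t^{15}+t^{18}$.

\begin{lem}\label{lem:H0}
We have $T_0(t)\le\theta(t)$ and
\[
N_0(t)=\frac{(1+t^3)(1+t^5)}{1-t^9}+\frac{t^4}{1-t^4}.
\]
\end{lem}

\begin{proof}
In $\mathsf H_0$ we have $wx=0$, $wy=x^3$ and $wz=xy^2$. So $\mathsf H_0$ is spanned by the powers of $w$ and the monomials in $x,y,z$. We also have
\[
x^2y=y^2z=0,\qquad y^3=x^2z,\qquad x^4=wxy=0,\qquad x^2z^2=y^3z=0.
\]
Hence $\mathsf H_0$ is spanned by
\[
w^{j+1},\ z^j,\ xz^j,\ yz^j,\ xyz^j\quad(j\ge0)\qquad\text{and}\qquad x^2,\ x^3,\ y^2,\ xy^2,\ x^2z,\ x^3z.
\]
The elements of the first list have independent images under $\pi$. Those of the second list map to zero.
\end{proof}

\begin{lem}\label{lem:H2}
In degrees at most $35$ we have $\mathsf H_3=0$ and
\[
\mathsf H_2(t)\le t^{28}+t^{31}+2t^{32}+t^{33}+t^{35}.
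\]
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:dual} and~\ref{lem:H0}, the series $\mathsf H_3(t)$ starts in degree $50$. To estimate $N_1$ we use the following cycles, listed with their images under $\pi$:
\begin{align*}
a_{14}&=we_{10}+xye_6 &&\mapsto\ (xye_6,\ we_{10}),\\
a_{15}&=ze_6+ye_{10}+xe_{12} &&\mapsto\ (ze_6+ye_{10},\ 0),\\
a_{16}&=y^2e_6+xye_8+x^2e_{10} &&\mapsto\ (xye_8,\ 0),\\
a_{17}&=ze_8+ye_{12}+xe_{14} &&\mapsto\ (ze_8,\ 0),\\
a_{18}&=y^2e_8+x^2e_{12}+we_{14} &&\mapsto\ (0,\ we_{14}),\\
a_{22}&=yze_8+xze_{10}+we_{18} &&\mapsto\ (yze_8+xze_{10},\ we_{18}),\\
a_{24}&=yze_{10}+x^2e_{18} &&\mapsto\ (yze_{10},\ 0),\\
a_{28}&=z^2e_{10}+yze_{14}+y^2e_{18} &&\mapsto\ (z^2e_{10},\ 0).
\end{align*}
Their $A$-multiples show that $B=\LL_1/N_1$ is spanned by the elements
\begin{align*}
&\{1,x,y\}e_6,\quad \{1,x,y\}e_8,\quad \{1,x,y,xy,z\}e_{10} &&\text{of }\LL',\\
&\{1,w\}e_{10},\quad e_{14},\quad \{1,w\}e_{18} &&\text{of }\LL''.
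\end{align*}
Those of degree at least $15$ have degrees $15,18,18,19,22$. By Lemma~\ref{lem:dual},
\[
\mathsf H_2(t)=t^{51}T_0(t^{-1})+t^{50}B(t^{-1})-t^{50}\LL_1(t^{-1}).
\]
In degrees at most $35$, the first term is at most $t^{33}$ and the second is at most $t^{28}+t^{31}+2t^{32}+t^{35}$. The third term does not contribute, because
\[
-t^{50}\LL_1(t^{-1})=(t^{41}+t^{43}+t^{45})\frac{(1+t^3)(1+t^5)}{1-t^9}+\frac{t^{36}+t^{40}+t^{44}}{1-t^4}.\qedhere
\]
\end{proof}

The Euler characteristic of the Koszul complex is
\[
\sum_i(-t)^i\mathsf H_i(t)=\chi(t)=\frac{(1-t^7)(1-t^{11})(1-t^{13})(1-t^{15})(1-t^{19})}{(1-t^3)(1-t^4)(1-t^5)}.
\]
So in degrees at most $35$ we have
\begin{equation}\label{eq:H1}
\mathsf H_1(t)=t^{-1}\big(\mathsf H_0(t)-\chi(t)\big)+t\,\mathsf H_2(t).
\end{equation}
Thus the last two lemmas also bound $\mathsf H_1$ from above. The three bounds are expanded in Table~\ref{tab:koszul}.

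\begin{table}[ht]
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|*{18}{c}}
n&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
\mathsf H_0&1&0&0&1&1&1&1&0&2&2&1&0&2&1&1&1&1&1\\
\mathsf H_1&0&0&0&0&0&0&0&0&0&0&0&0&0&0&1&1&1&1\\
\mathsf H_2&0&0&0&0&0&0&0&0&0&0&0&0&0&0&0&0&0&0\\
\rho_n&1&0&0&1&1&1&0&0&2&1&0&0&2&0&2&1&2&2\\
g_n&1&0&0&1&1&1&1&0&2&2&1&0&2&1&2&2&2&2\\
\multicolumn{19}{c}{}\\
n&18&19&20&21&22&23&24&25&26&27&28&29&30&31&32&33&34&35\\ \hline
\mathsf H_0&2&0&1&1&0&1&1&0&1&1&1&0&1&0&2&0&0&1\\
\mathsf H_1&3&1&2&2&4&2&3&2&5&3&2&2&5&2&2&2&4&1\\
\mathsf H_2&0&0&0&0&0&0&0&0&0&0&1&0&0&1&2&1&0&1\\
\rho_n&3&&&&&&&&&&&&&&&&&\\
g_n&4&1&3&2&3&3&4&2&5&4&4&2&5&3&5&2&2&3
\end{array}
\]
\caption{Upper bounds for $\dim\mathsf H_i^n$, lower bounds $\rho_n$ for the rank of multiplication by $r$ on $\mathsf H^n$, and the resulting numbers $g_n$.}\label{tab:koszul}
\end{table}

\subsection{Multiplication by $r$}

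\begin{prop}\label{prop:upper}
For $n\le35$ we have $\dim H^n(\KK/r\KK)\le g_n$, where $g_n$ is given in Table~\ref{tab:koszul}.
\end{prop}

\begin{proof}
We have $\pi(r)=(z^2,we_{14})$. The kernel of multiplication by this element on $\LL$ is $0\times e_{14}\LL''$. It meets trivially the span of $N_0$ and of the images of
\[
a_{14},\quad a_{15},\quad a_{16},\quad a_{17},\quad xa_{15},\quad wa_{14},
\]
and these six images are linearly independent elements of $\LL_1$. So for $n\le18$ the rank $k_n$ of $r\colon\mathsf H^n\to\mathsf H^{n+18}$ is at least the coefficient $\rho_n$ of $t^n$ in
\[
N_0(t)+t^{14}+t^{15}+t^{16}+t^{17}+2t^{18}.
\]
Since $r$ is not a zero divisor in $\KK$, the long exact sequence in homology gives
\[
\dim H^n(\KK/r\KK)=\dim\mathsf H^n-k_{n-18}+\dim\mathsf H^{n-17}-k_{n-17}.
\]
The number $g_n$ is obtained by inserting the upper bounds for the dimensions and the lower bounds for the ranks.
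\end{proof}


\section{The fixed points of the geodesic symmetry}\label{sec:fixed}

By Smith theory, the total mod $2$ Betti number of a closed manifold is at least that of the fixed set of any smooth involution \cite[Ch.~VII]{Br72}. We apply this to the geodesic symmetry of $X$. The components of its fixed set are the polars of Chen and Nagano \cite{CN78}. Two of them are quotients of a Grassmannian by the operation of taking orthogonal complements. We study this quotient through characteristic classes of a wreath product, as was done for real Grassmannians in \cite{BBKV}.

\subsection{A quotient of a Grassmannian}
Let $\Gr$ be the Grassmannian of $4$-planes in $\CC^8$, with tautological bundle $U$. Let $Q$ be its quotient by the free involution $U\mapsto U^\perp$. We write $f\mapsto\bar f$ for the action of this involution on $H^*(\Gr)$. Put $v_i=c_i(U)$ and
\[
\xi_k=\sum_{i\le k}v_i\bar v_{2k+1-i}\in H^{4k+2}(\Gr),\qquad k=0,1,2,3.
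\]

\begin{lem}\label{lem:top}
The product $\xi_0\xi_1\xi_2\xi_3$ is the nonzero class of $H^{32}(\Gr)$.
\end{lem}

\begin{proof}
Modulo $2$, the $v_i$ and the $\bar v_i$ are the elementary and the complete symmetric functions of the Chern roots of $U$. Let $s_{(a|b)}$ be the Schur function of the hook $(a+1,1^b)$. Then $\xi_k=s_{(k|k)}$ and $\bar s_{(a|b)}=s_{(b|a)}$.

Let $\widehat H$ be the ring of invariants of the involution modulo the ideal of elements $f+\bar f$. It coincides with $H^*(\Gr)$ in degree $32$. The map $f\mapsto f\bar f$ is a ring homomorphism $H^*(\Gr)\to\widehat H$. It kills $v_i$ for $i>0$, because $\sum_jv_j\bar v_{2i-j}=0$. Hence it kills all classes of positive degree.

By Giambelli's formula, the class of a point is $\det(s_{(a|b)})_{0\le a,b\le3}$. Expand this determinant in $\widehat H$. The terms of two distinct, mutually inverse permutations cancel. The term of a permutation of order two has a factor $s_{(a|b)}\bar s_{(a|b)}$ and vanishes. Only the diagonal term remains.
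\end{proof}

\begin{lem}\label{lem:Q}
We have $\dim H^*(Q)\ge147$.
\end{lem}

\begin{proof}
Let $\omega\in H^1(Q)$ be the class of the double cover $\Gr\to Q$. Let $\tr$ be the transfer and $\Nm$ the multiplicative norm. The direct image of $U$ is the trivial bundle $\CC^8$. The formula of Evens \cite{Ev65} for the Chern classes of a direct image gives
\begin{equation}\label{eq:evens}
1=\sum_{i<j}\tr(v_i\bar v_j)+\sum_{i=0}^4\Nm(v_i)(1+\omega^2)^{4-i}.
\end{equation}
To check the right side, note that the mod $2$ cohomology of the classifying space of $U(4)\wr\Z/2$ is detected on $U(4)^2$ and on $U(4)\times\Z/2$. On the first subgroup we get the Whitney formula. On the second the transfers vanish, and we get $\prod(1+\omega^2+a(a+\omega^2))=\prod(1+a)(1+a+\omega^2)$, where $a$ runs over the Chern roots.

Recall that $\omega\cdot\tr=0$. The components of \eqref{eq:evens} of degrees $4$, $8$, $12$ give successively
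\[
\omega\Nm(v_1)=0,\qquad \omega\Nm(v_2)=\omega^9,\qquad \omega\Nm(v_3)=\omega^{13}.
\]
The components of degrees $2$, $6$, $10$, $14$ then give
\[
\tr\xi_0=\tr\xi_1=\tr\xi_2=0,\qquad \tr\xi_3=\omega^{14}.
\]
By the Gysin sequence, $\xi_0,\xi_1,\xi_2$ are pulled back from classes $\eta_0,\eta_1,\eta_2$ on $Q$. The transfer is an isomorphism in the top degree. So Lemma~\ref{lem:top} gives
\[
\omega^{14}\eta_0\eta_1\eta_2=\tr(\xi_0\xi_1\xi_2\xi_3)\ne0.
\]
The eight square-free monomials in $\eta_0,\eta_1,\eta_2$ have distinct degrees, and none of them is killed by $\omega^{14}$. So multiplication by $\omega$ has at least $8$ Jordan blocks of size at least $15$.

By the Gysin sequence again, the dimensions of the kernel and the cokernel of $\omega$ add up to $\dim H^*(\Gr)=70$. Hence there are $35$ blocks in all, and $\dim H^*(Q)\ge8\cdot15+27=147$.
\end{proof}

\subsection{The polars}
Let $g_0\in K$ be the class of the scalar matrix $e^{\pi i/4}$. It acts by $+1$ on $\mathfrak{sl}_8$ and by $-1$ on $\Lambda^4\CC^8$. Its centralizer in $G$ is connected, so it equals $K$. We identify $X$ with the conjugacy class of $g_0$. The geodesic symmetry at $g_0$ is conjugation by $g_0$, and its fixed set is $X\cap K$.

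\begin{prop}\label{prop:lower}
We have $\dim H^*(X)\ge\dim H^*(X\cap K)\ge296$.
\end{prop}

\begin{proof}
In the adjoint group, $g_0$ becomes an involution with trace $63-70=-7$. By Cartan's classification all involutions with this trace are conjugate. The two lifts of this involution to $G$ are $g_0^{\pm1}$, and they are conjugate because $-1\in W$. Hence $X$ consists of all elements of $G$ that act on the Lie algebra as involutions with trace $-7$.

Let $\delta=\mathrm{diag}(1,1,1,1,-1,-1,-1,-1)$. Its traces on $\mathfrak{sl}_8$ and on $\Lambda^4\CC^8$ are $-1$ and $6$. So $X\cap K$ contains the four elements $g_0^{\pm1}$ and $g_0^{\pm1}\delta$. Their eigenvalues show that no two of them are conjugate in $K$.

The set $X\cap K$ is a finite union of conjugacy classes of $K$, which are its connected components. The classes of $g_0^{\pm1}$ are points. The classes of $g_0^{\pm1}\delta$ are copies of $Q$, since changing the sign of a matrix exchanges its two eigenspaces. By Lemma~\ref{lem:Q} we get $\dim H^*(X\cap K)\ge2+2\cdot147=296$.
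\end{proof}


\section{The cohomology of $EV$}\label{sec:main}

We now compare the bounds of the last two sections. This proves the main result, and we then draw consequences for the geodesic symmetry and for integral cohomology.

\subsection{The Betti numbers}

\begin{thm}\label{thm:main}
The mod $2$ Betti numbers $b_n=b_{70-n}$ of $EV$ are
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|*{18}{c}}
n&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
b_n&1&0&1&1&1&2&2&1&3&2&3&2&3&1&4&3&4&4\\
\multicolumn{19}{c}{}\\
n&18&19&20&21&22&23&24&25&26&27&28&29&30&31&32&33&34&35\\ \hline
b_n&6&3&7&3&6&5&7&5&9&6&9&6&9&5&10&5&7&4
\end{array}
\]
and their sum is $296$. In degrees at most $34$, the graded ring associated with the descent filtration on $H^*(EV)$ is isomorphic to
\[
H^*(\KK/r\KK)[u]/(u^2+w).
\]
\end{thm}

\begin{proof}
Put $\beta_n=g_n+g_{n-2}$. By Propositions~\ref{prop:E3} and~\ref{prop:upper}, the part of $E_4$ of total degree $n\le35$ has dimension at most $\beta_n$. Hence $b_n\le\beta_n$. For $n\le34$ the numbers $\beta_n$ are those displayed in the theorem, and their sum is $146$. Moreover $\beta_{35}=5$. By Poincar\'e duality and Proposition~\ref{prop:lower},
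\[
296\ \le\ 2\sum_{n\le34}b_n+b_{35}\ =\ 297-2\sum_{n\le34}(\beta_n-b_n)-(5-b_{35}).
\]
So $b_n=\beta_n$ for $n\le34$, and $b_{35}$ is $4$ or $5$. The Euler characteristic $72$ is even, so $b_{35}=4$.

The equalities $b_n=\beta_n$ show that $E_4=E_\infty$ in total degrees at most $34$. The last claim now follows from Proposition~\ref{prop:E3}.
\end{proof}

\begin{ex}
Table~\ref{tab:koszul} shows that in degrees at most $13$ the ring $H^*(EV)$ is generated by classes of degrees $2,3,5,9$, detected by $u,x,y,z$. The next generator has degree $14$ and is detected by the cycle $a_{14}$.
\end{ex}

Both inequalities of Proposition~\ref{prop:lower} are thus equalities, and we obtain:

\begin{cor}\label{cor:max}
The geodesic symmetry of $EV$ is a maximal involution: its fixed set has the same total mod $2$ Betti number as $EV$.
\end{cor}

\subsection{Integral cohomology}
Let $P(t)=\sum b_nt^n$. By Hirsch's formula \cite{Bo53}, the rational Poincar\'e polynomial of $EV$ is
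\[
P_0(t)=\frac{(1-t^{20})(1-t^{24})(1-t^{28})(1-t^{36})}{(1-t^6)(1-t^8)(1-t^{10})(1-t^{14})}.
\]

\begin{cor}\label{cor:int}
The torsion subgroup of $H^n(EV;\Z)$ is a sum of $m_n$ cyclic groups of order $2$, $4$ or $8$, where
\[
\sum_nm_nt^n=\frac{t}{1+t}\big(P(t)-P_0(t)\big).
\]
In total there are $112$ such summands.
\end{cor}

\begin{proof}
The fibre $\CC P^7$ of $F\to X$ has Euler characteristic $8$. By the transfer of Becker and Gottlieb \cite{BG75}, the kernel of $H^*(X;\Z)\to H^*(F;\Z)$ is killed by $8$. This kernel contains all the torsion, because $H^*(F;\Z)$ is torsion free. The universal coefficient theorem gives
\[
b_n=\dim H^n(X;\Q)+m_n+m_{n+1},
\]
which is the stated formula. At $t=1$ it gives $(296-72)/2=112$.
\end{proof}


\end{document}
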